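# Outgoing excitonic resonance in multi-phonon Raman scattering from polar semiconductors: from weak to ultra-quantum magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The efficiency of $N$-phonon Raman scattering through unbound pairs that finally bind into an exciton is derived to leading order in the Fröhlich constant $\alpha$. The derivation covers non-quantizing and quantizing fields, a general mass ratio, and the exact Coulomb continuum. It gives three results. (1) For $N\ge4$ the change from the $\alpha^3$ law to the $\alpha$ law needs no Landau quantization: the enhancement is of order $1+(\omega_e/\alpha\omega_{LO})^2$, where $\omega_e$ is the electron cyclotron frequency. (2) The enhancement is not limited to $\alpha^{-2}$: in the ultra-quantum limit the efficiency contains the factor $\alpha H^2/\ln^{N-1}H$, with an explicit coefficient. (3) In that limit the free-pair approximation fails even for a small exciton binding energy $\Delta$. For heavy holes it underestimates every fourth phonon line by a factor of order $\hbar\omega_{LO}/\Delta$.

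## I. Introduction

Lang *et al.* [1] have shown that a high magnetic field strengthens the outgoing excitonic resonance in multi-phonon resonant Raman scattering (MPRRS). In their mechanism, introduced for zero field in Ref. [2], light creates an unbound electron-hole pair (EHP), which emits LO phonons and binds at the end of the cascade. They found an efficiency proportional to $\alpha$, against $\alpha^3$ at zero field, and hence an enhancement of up to $\alpha^{-2}$. As in the earlier theory of scattering through free pairs [3–5], these powers reflect the probability that the electron returns to the hole.

The calculation of Ref. [1] assumes a magnetic length $a_H$ much smaller than the Bohr radius $a$, masses $m_h\gg m_e$, and free carriers in place of the exciton continuum. It does not determine the field at which one law turns into the other. The Coulomb continuum has been treated for one- and two-phonon scattering [6], and curved carrier trajectories for two-phonon scattering in graphene [7]. We know of no treatment of either effect for the present cascade.

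In this work we remove the three assumptions. We match exact Coulomb states at small electron-hole distances to classical motion at large distances, an idea taken from the closed-orbit theory of atomic spectra [8]. The general result is Eq. (9). Its main consequences are Eqs. (18), (19) and (21) for non-quantizing fields, and Eqs. (23), (28) and (32) for quantizing fields.

## II. Model

We take parabolic bands, dispersionless LO phonons and zero temperature. We neglect the photon momenta and set $\hbar=1$, $M=m_e+m_h$, $\mu=m_em_h/M$, $\omega_e=eH/m_ec$ and $a_H^2=c/eH$. The field is along $z$. At a given pseudomomentum $\mathbf K$, the relative motion is governed by [9]

$$
h(\mathbf K)=\frac{\mathbf k_e^2}{2m_e}+\frac{\mathbf k_h^2}{2m_h}-\frac1{\mu ar},\qquad
\mathbf k_{e,h}=\frac{m_{e,h}}M\mathbf K\mp i\nabla+\frac e{2c}\mathbf H\times\mathbf r .
\tag{1}
$$

Its ground state is $\psi_{\mathbf K}$, with energy $E_x(\mathbf K)$. We write $\psi=\psi_0$ and assume that the binding energy $\Delta$ is less than $\omega_{LO}$.

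Emission of a phonon $\mathbf q$ changes $\mathbf K$ into $\mathbf K-\mathbf q$. The vertex and the squared coupling are

$$
W_{\mathbf q}=e^{-i\mathbf q\cdot\mathbf r\,m_h/M}-e^{i\mathbf q\cdot\mathbf r\,m_e/M},\qquad
U(q)=\frac{4\pi\alpha l\omega_{LO}^2}{q^2},
\tag{2}
$$

where $l=(2m_e\omega_{LO})^{-1/2}$.

After $j$ emissions (stage $j$) the pair has energy $E_j=\omega_l-E_g-j\omega_{LO}$. Its Green function is $G_j=(E_j-h+i\hat\gamma/2)^{-1}$, where $\hat\gamma$ is the damping due to LO emission. When neither carrier can emit, the damping is a weak loss rate $\Gamma=\epsilon\alpha\omega_{LO}$. As in Ref. [1], this loss removes the pair from the Raman line.

Let $|0\rangle$ be the state with $\mathbf r=0$. The ladder diagrams are generated by

$$
\sigma_0=(2\pi)^3\delta(\mathbf K)|0\rangle\langle0|,\qquad
\rho_j=G_j\sigma_jG_j^\dagger,\qquad
\sigma_{j+1}(\mathbf K)=\int\!\frac{d^3q}{(2\pi)^3}U(q)\,W_{\mathbf q}\,\rho_j(\mathbf K+\mathbf q)\,W_{\mathbf q}^\dagger .
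\tag{3}
$$

Near the outgoing resonance the last Green function reduces to the exciton pole at $\omega_x=E_g+E_x(0)$, of width $\Gamma_x$. Then

$$
\frac{d^2S_N}{d\Omega\,d\omega_s}=\sigma_T\frac{\omega_sn_s}{\omega_ln_l}
\frac{|\mathbf e_l\mathbf p_{cv}|^2|\mathbf e_s\mathbf p_{cv}|^2}{m_0^2}\,
\frac{\delta(\omega_l-\omega_s-N\omega_{LO})}{(\omega_s-\omega_x)^2+\Gamma_x^2/4}\,R_N,\qquad
R_N=|\psi(0)|^2\langle\psi|\sigma_N(0)|\psi\rangle .
\tag{4}
$$

Here $\sigma_T=(e^2/m_0c^2)^2$ and $\mathbf p_{cv}$ is the interband momentum matrix element. The quantities $\omega$, $n$ and $\mathbf e$ are the frequency, refractive index and polarization of the incident ($l$) and scattered ($s$) light. The strength $R_N$ corresponds to $1/(\pi a_H^2L_N)$ of Ref. [1].

We consider both processes of that paper. Let $\nu$ be the number of stages spent in the continuum.

- In process (a) the last phonon binds the pair, and $\nu=N$.
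- In process (b) the preceding phonon binds it, and $\nu=N-1$.

The limit $\alpha\to0$ is taken at fixed $\epsilon$ in two ways. In regime I (non-quantizing field) we fix $b=\omega_e/\alpha\omega_{LO}$ and require $\nu\ge4$. In regime II (quantizing field) we fix $H$ and require $\nu\ge2$. The parameters are generic in the sense stated in Sec. IV.

## III. Scattering efficiency

Subtracting $\rho_j(G_j^\dagger)^{-1}=G_j\sigma_j$ from $G_j^{-1}\rho_j=\sigma_jG_j^\dagger$ gives the identity

$$
i[h,\rho_j]+\tfrac12\{\hat\gamma,\rho_j\}=i(G_j\sigma_j-\sigma_jG_j^\dagger).
\tag{5}
$$

The free path is of order $\lambda=2l/\alpha$. We choose $r_0$ with $a,l\ll r_0\ll\lambda$ and solve Eq. (5) on either side of $r_0$.

For $r>r_0$ the Coulomb term can be dropped. The electron-hole cross terms in $\sigma_j$ and $\hat\gamma$ carry factors $e^{\pm i\mathbf q\cdot\mathbf r}$, which oscillate on the scale $l$ and average to zero.

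In regime I we take the Wigner transform. Since the remaining Hamiltonian is quadratic, the commutator becomes exactly the derivative along the classical trajectory. Gradient corrections to the other terms have relative order $l/\lambda$ or $l^2/a_H^2$, and both are $O(\alpha)$.

In regime II we expand in channels labeled by the two Landau numbers and the sign of the relative velocity along $z$. Elements connecting different channels oscillate in $z$ with wave numbers independent of $\alpha$, and they drop out in the same way.

In both regimes the right-hand side of Eq. (5) becomes $2\pi\delta(E_j-h)\sigma_j$. The distribution $f_j$ of pairs at stage $j$ therefore satisfies

$$
\Big(\frac d{dt}+\gamma_j\Big)f_j=\int d\gamma\;f_{j-1},
\tag{6}
$$

where $d/dt$ follows the free motion and $d\gamma$ is the golden-rule emission rate of either carrier.

For $r<r_0$, emission and loss have probability $O(r_0/\lambda)$. Thus $(E_j-h)\rho_j=\rho_j(E_j-h)=0$ there for $j\ge1$, with the full Hamiltonian (1). The continuum part of $\rho_j$ is then bilinear in the exact scattering states $\varphi_\beta$, each having a unit incoming wave in channel $\beta$. Its incoming part must equal the outer solution, which is diagonal in $\beta$. Hence

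$$
\rho_j=\sum_\beta f^{\rm in}_{j\beta}(0)\,|\varphi_\beta\rangle\langle\varphi_\beta| .
\tag{7}
$$

In regime I the sum is an integral over the relative momentum.

The outgoing part of Eq. (7) supplies the boundary condition for Eq. (6). In regime II, a pair arriving at $z=0$ in channel $\beta$ leaves in channel $\beta'$ with probability $|S_{\beta'\beta}|^2$, where $S$ is the scattering matrix of $h(\mathbf K)$. In regime I such a collision at an intermediate stage is negligible, because the Coulomb transport cross section is small compared with $\lambda^2$.

At stage zero, $G_0|0\rangle$ is a purely outgoing wave. Its partial fluxes give the initial distribution, and its total flux is

$$
g=2\pi\langle0|\delta(E_0-h(0))|0\rangle .
\tag{8}
$$

Equation (6) describes a random flight fed at the rate $g$. Its solution is $g$ times the mean time spent per unit volume of phase space. Inserting Eq. (7) into Eqs. (3) and (4), we obtain

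$$
R_N=|\psi(0)|^2\,g\,\Big\langle\int_{\text{stage }\nu-1}dt\;\delta(\mathbf r(t))\,w\Big\rangle .
\tag{9}
$$

The average is over flights, and in regime II $\delta(\mathbf r)$ is replaced by $\delta(z)$. The weights of the two processes are

$$
\begin{aligned}
w_a&=U(K)\,|\langle\psi|W_{\mathbf K}|\varphi_\beta\rangle|^2,\\
w_b&=\int\!\frac{d^3q}{(2\pi)^3}U(q)|\langle\psi_{\mathbf K'}|W_{\mathbf q}|\varphi_\beta\rangle|^2\,
\frac{2\pi\delta(E_{N-1}-E_x(\mathbf K'))}{\gamma_x(\mathbf K')}\,
U(K')|\langle\psi|W_{\mathbf K'}|\psi_{\mathbf K'}\rangle|^2 .
\end{aligned}
\tag{10}
$$

Here $\mathbf K'=\mathbf K-\mathbf q$, and $\gamma_x$ is the damping of the intermediate exciton. We use $w_b$ above the resonance, where $\gamma_x\propto\alpha$. Both weights are then proportional to $\alpha$.

We first evaluate Eq. (9) in **regime I**. The carriers start with opposite, isotropically distributed momenta of modulus $k_0=(2\mu E_0)^{1/2}$. The flux is $g=\mu k_0Z(k_0)/\pi$, where $Z(k)=2\pi\xi/(1-e^{-2\pi\xi})$ and $\xi=1/ka$. A carrier of mass $m_i$ goes from $k$ to $k'=(k^2-2m_i\omega_{LO})^{1/2}$ at the rate

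$$
\gamma=\frac{m_i}{m_e}\frac{\alpha\omega_{LO}}{kl}\ln\frac{k+k'}{k-k'} .
\tag{11}
$$

The angular density is proportional to $|\mathbf k-\mathbf k'|^{-2}$, so it is bounded and positive.

The field is negligible in the inner region. The weights are evaluated at $\mathbf K=\mathbf k_e+\mathbf k_h$ and $\mathbf k=(m_h\mathbf k_e-m_e\mathbf k_h)/M$ from the hydrogenic form factor [10]. Up to a phase independent of $\mathbf q$, it is

$$
\langle\psi|e^{-i\mathbf q\cdot\mathbf r}|\varphi_{\mathbf k}\rangle=
4\pi\sqrt{\frac{Z(k)}{\pi a^3}}\;\frac{\partial}{\partial y}
\frac{[\,|\mathbf k-\mathbf q|^2+y^2]^{i\xi-1}}{[q^2+(y-ik)^2]^{i\xi}}\bigg|_{y=1/a}.
\tag{12}
$$

Let us follow the hole path backwards and then the electron path forwards. The two initial segments, of durations $t_e$ and $t_h$, join into one helix. The whole path therefore consists of $\nu$ helical arcs, with fixed wave numbers $k_j$.

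Put $x_0=\alpha\omega_{LO}(t_e+t_hm_e/m_h)$. For any other arc, traveled in a time $t$ by a carrier of mass $m_i$, put $x_j=\alpha\omega_{LO}\,t\,m_e/m_i$. Arc $j$ turns through the angle $bx_j$. If $\mathbf n_j$ is its unit tangent at the midpoint, then

$$
\mathbf r=\lambda\sum_{j=0}^{\nu-1}A_j\mathbf n_j,\qquad
A_j=k_jl\;{\rm diag}(s_j,s_j,x_j),\qquad s_j=\frac2b\sin\frac{bx_j}2 .
\tag{13}
$$

For each order of the emissions, $x$ is a linear function of the $\nu$ stage durations. This function is invertible, because equality of the total electron and hole times fixes $t_e$ and $t_h$. The durations have exponential weights. Hence $x$ has a weight $P(x)\le Ce^{-c\sum_jx_j}$, which is independent of $\alpha$ and $H$, positive inside a cone and zero outside it. From here on, $c$ and $C$ denote positive constants independent of $b$.

Let $Q(\mathbf n;\theta)$, with $\theta_j=bx_j$, be the product of $w/\alpha$ and the normalized angular densities. The directions at the ends of arc $j$ are obtained by rotating $\mathbf n_j$ through $\pm\theta_j/2$. Thus $Q$ is nonnegative, continuous and $4\pi$-periodic in each $\theta_j$. Equation (9) becomes

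$$
R_N=\frac{|\psi(0)|^2g}{8\omega_{LO}l^3}\,\alpha^3\Phi(b),\qquad
\Phi(b)=\int d^\nu x\,P(x)J_b(x),\qquad
J_b(x)=\Big\langle Q(\mathbf n;bx)\,\delta\Big(\sum_jA_j\mathbf n_j\Big)\Big\rangle_{\mathbf n},
\tag{14}
$$

where the $\mathbf n_j$ are now independent and uniform on the sphere. If the phonons can be shared between the carriers in several ways, $\Phi$ is a finite sum of such terms. We assume $\Phi(0)>0$, which means that the line is present at zero field.

To analyze $\Phi$ we need a bound on $J_b$. The Fourier transform of the distribution of $A_j\mathbf n_j$ is $\sin|A_j\mathbf p|/|A_j\mathbf p|$. Replacing $Q$ by its maximum and applying Hölder's inequality with $\nu$ equal exponents, we find

$$
J_b\le\max Q\int\!\frac{d^3p}{(2\pi)^3}\prod_j\min\big(1,|A_j\mathbf p|^{-1}\big)
\le C\max Q\prod_j|\det A_j|^{-1/\nu}.
\tag{15}
$$

The constant is finite because $\int d^3p\,\min(1,p^{-\nu})$ converges for $\nu\ge4$.

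The same estimate shows that $J_b$ depends continuously on $Q$ and on the invertible matrices $A_j$. Indeed, if $Q$ is a product of polynomials in the separate $\mathbf n_j$, each Fourier factor is still $O(1/p)$, and dominated convergence applies. Sums of such products approximate any continuous $Q$ uniformly, and Eq. (15) controls the error.

Next put $u_j=\max(1,b)|s_j|$. Equation (15) gives $J_b/\max(1,b^2)\le C\prod_j(x_ju_j^2)^{-1/\nu}$. For $b\ge1$ we have $u=2|\sin(bx/2)|$. For $b\le1$, $u$ is at least $2/\pi$ times the distance from $x$ to the nearest multiple of $2\pi/b$. In both cases $\int_0^\infty e^{-cx}u^{-y}dx$ is bounded uniformly in $b$ when $0<y<1$.

We choose $y=15/(4\nu)<1$. Hölder's inequality with exponents $3$ and $3/2$ then yields

$$
\int d^\nu x\,P\Big[\frac{J_b}{\max(1,b^2)}\Big]^{5/4}
\le C\Big(\int_0^\infty\! e^{-cx}x^{-y}dx\Big)^{\nu/3}\Big(\int_0^\infty\! e^{-cx}u^{-y}dx\Big)^{2\nu/3}\le C .
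\tag{16}
$$

It follows that $\Phi\le C(1+b^2)$. It also follows that sets of small $P$-weight contribute little to $\Phi/(1+b^2)$, uniformly in $b$. Together with the continuity of $J_b$, this makes $\Phi$ continuous for $b\ge0$.

For large $b$ we write $J_b(x)=b^2F(x;bx)$. The function $F(x;\theta)$ is defined like $J_b$, with $Q(\mathbf n;\theta)$ and with $2\sin(\theta_j/2)$ in place of $s_j$.

Cut off smoothly the region where some $x_j$, $1/x_j$ or $|\sin(\theta_j/2)|$ is small. By Eq. (16), the error is small uniformly in $b\ge1$. The remaining function is continuous, so it can be approximated uniformly by a trigonometric polynomial in $\theta/2$. At $\theta=bx$, the integral of every nonconstant harmonic tends to zero by the Riemann–Lebesgue lemma. Removing the cutoff, we obtain

$$
\lim_{b\to\infty}\frac{\Phi(b)}{b^2}=\Phi_\infty=\int d^\nu x\,P(x)\bar F(x),
\tag{17}
$$

where $\bar F$ is the average of $F$ over all $\theta_j$.

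For a lower bound, choose $x^*$ inside the cone with $J_0(x^*)>0$. Equation (13) implies $J_b(\eta x^*)=\eta^{-3}J_{\eta b}(x^*)$, which is positive for small $\eta$. Hence $\Phi(b)>0$ for every $b$. Also $F(x^*;\eta x^*)=\eta^{-2}J_\eta(x^*)>0$, so $\Phi_\infty>0$.

The function $\Phi/(1+b^2)$ is thus continuous and positive, with a finite positive limit at infinity. We conclude that for all $b\ge0$

$$
c\Big[1+\Big(\frac{\omega_e}{\alpha\omega_{LO}}\Big)^2\Big]\le\frac{R_N(H)}{R_N(0)}=\frac{\Phi(b)}{\Phi(0)}\le C\Big[1+\Big(\frac{\omega_e}{\alpha\omega_{LO}}\Big)^2\Big],
\tag{18}
$$

and that for $b\gg1$

$$
R_N\simeq\alpha\Big(\frac{\omega_e}{\omega_{LO}}\Big)^2\frac{|\psi(0)|^2g}{8\omega_{LO}l^3}\,\Phi_\infty .
\tag{19}
$$

In process (a) the constants depend on $\epsilon$, since neither carrier can emit at the last stage. To find this dependence, let $\zeta_j=n_{jz}$ and mark the last electron arc by an asterisk. Using the longitudinal delta function to integrate over $\zeta_*$ gives

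$$
\bar F(x)=\frac1{2k_*lx_*}\int_{|\zeta_*|<1}\prod_{j\ne*}\frac{d\zeta_j}2\;T(\zeta),\qquad
\zeta_*=-\sum_{j\ne*}\frac{k_jx_j\zeta_j}{k_*x_*}.
\tag{20}
$$

Here $T$ is $Q$ times the transverse delta function, averaged over the azimuths and the $\theta_j$.

The $\theta$ average of the Bessel function ${\rm J}_0(2y\sin(\theta/2))$ is ${\rm J}_0^2(y)\le\min(1,1/y)$. Keeping three arcs other than the marked one and using Hölder's inequality again, we get

$$
T\le C\int d^2p\prod_{\text{three }j}{\rm J}_0^2\Big(pk_jl\sqrt{1-\zeta_j^2}\Big)\le C\prod_{\text{three }j}(1-\zeta_j^2)^{-1/3}.
$$

This bound is integrable, and $T$ is continuous for $|\zeta_j|<1$ by the argument following Eq. (15). Therefore $\bar F$ is continuous for $x_*>0$, homogeneous of degree $-1$, and bounded by $C/x_*$.

Let $t/\alpha\omega_{LO}$ be the duration of the last stage. Then $x=x'+td$, where the distribution of $x'$ does not involve $\epsilon$. The vector $d$ has components $1$ and $m_e/m_h$ on the last electron and hole arcs, and zero elsewhere. The product $t\bar F(x'+td)=\bar F(d+x'/t)$ is bounded and tends to $\bar F(d)$ as $t\to\infty$. Hence, for $\epsilon\to0$,

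$$
\Phi_\infty=\int_0^\infty dt\,e^{-\epsilon t}\big\langle\bar F(x'+td)\big\rangle_{x'}
=\big[\bar F(d)+o(1)\big]\ln\frac{\alpha\omega_{LO}}{\Gamma}.
\tag{21}
$$

The coefficient $\bar F(d)$ is positive. To see this, take all $\zeta_j=0$ and choose small $\theta_j$ so that the chords form a closed, non-collinear polygon. This is possible for any angle between the final momenta, in particular one with $w\neq0$. The three constraints are independent at such a configuration, so its neighborhood contributes a positive amount.

We now turn to **regime II**. A carrier goes from the Landau state $(n,k)$ to $(n',k')$ at the rate

$$
d\gamma=\frac{m_i}{m_e}\frac{\alpha\omega_{LO}}{2l|k'|}\frac{B_{nn'}(y)\,dy}{y+a_H^2(k-k')^2/2},\qquad
B_{nn'}(y)=\frac{n_<!}{n_>!}e^{-y}y^{|n-n'|}\big[L_{n_<}^{|n-n'|}(y)\big]^2 .
\tag{22}
$$

Here $y=a_H^2q_\perp^2/2$, and $n_<$ and $n_>$ are the smaller and larger of $n$ and $n'$. The azimuth of $\mathbf q_\perp$ is uniform, and energy conservation fixes $|k'|$.

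A pair passes through $z=0$ at most once in each stage. If $v_\beta$ is its relative velocity on arrival, Eq. (9) gives

$$
R_N=|\psi(0)|^2g\,\big\langle w/|v_\beta|\big\rangle ,
\tag{23}
$$

where flights that do not arrive during stage $\nu-1$ count as zero.

Multiplying all rates by a common factor only rescales $z$ and $t$, and leaves the arrival probabilities unchanged. Thus $R_N\propto\alpha$, with the Coulomb interaction included and with no condition on $a/a_H$. If we replace $\varphi_\beta$ by free states, omit scattering at $z=0$, and take $a\gg a_H$ and $m_e/m_h\to0$, Eq. (23) for process (a) reproduces $1/(\pi a_H^2L_{Na})$ of Ref. [1].

For process (a), Eq. (23) can be evaluated in the ultra-quantum limit $\Lambda=\ln(\omega_e/\omega_{LO})\to\infty$. Only the lowest Landau bands are open. For $K_\perp,q_z\sim1/l$, the Coulomb potential projected on these bands has the Fourier transform

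$$
V(q_z)\simeq-\frac1{\mu a}\int_0^\infty\frac{e^{-y}dy}{y+a_H^2q_z^2/2}=-\frac{\Lambda+O(1)}{\mu a}.
\tag{24}
$$

We keep $\kappa=\Lambda/a$ fixed, with $\kappa l$ of order one. The potential then becomes the familiar well $-(\kappa/\mu)\delta(z)$ [11], with $\Delta=\kappa^2/2\mu$. Its states are

$$
\psi_\parallel=\sqrt\kappa\,e^{-\kappa|z|},\qquad
\varphi_k=e^{ikz}-\frac{\kappa}{\kappa+i|k|}e^{i|k||z|}.
\tag{25}
$$

The reflection probability is $\kappa^2/(\kappa^2+k^2)$. Also $|\psi(0)|^2=\kappa/2\pi a_H^2$ and $g=\mu k_0/[\pi a_H^2(\kappa^2+k_0^2)]$, where $k_0$ is now the initial longitudinal wave number.

For $k>0$, direct integration gives the form factor $\mathcal M(k,q)=\int dz\,\psi_\parallel e^{-iqz}\varphi_k$:

$$
\begin{aligned}
\mathcal M(k,q)&=\frac{2\kappa^{3/2}}{\kappa^2+(k-q)^2}-\frac{2\kappa^{3/2}(\kappa-ik)}{(\kappa+ik)[(\kappa-ik)^2+q^2]}\\
&=\frac{4\kappa^{3/2}kq}{[\kappa^2+(k-q)^2]\,(\kappa+ik)\,[\kappa-i(k+q)]}.
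\end{aligned}
\tag{26}
$$

For $k<0$ we use $\mathcal M(k,q)=\mathcal M(-k,-q)$.

By Eq. (22), the emission rate becomes $(m_i/m_e)\alpha\omega_{LO}\Lambda/l|k'|$, and the two signs of $k'$ become equally likely. The density of $\mathbf q_\perp$ becomes $e^{-y}/[\pi\Lambda(q_\perp^2+q_z^2)]$. The last phonon has $\mathbf q_N=\mathbf K=-\sum_{j<N}\mathbf q_j$.

The two-dimensional Fourier transform of $1/(q_\perp^2+q_z^2)$ is $2\pi{\rm K}_0(|q_z|\varrho)$, where ${\rm K}_0$ is the Macdonald function. The transverse average of $1/q_N^2$ is therefore

$$
\int\prod_{j=1}^{N-1}\frac{d^2q_{j\perp}}{\pi\Lambda\,q_j^2}\;\frac1{q_N^2}=\Big(\frac2\Lambda\Big)^{N-1}\mathcal B,\qquad
\mathcal B=\int_0^\infty\varrho\,d\varrho\prod_{j=1}^N{\rm K}_0(|q_{jz}|\varrho).
\tag{27}
$$

This integral converges without the factors $e^{-y}$. All other factors in Eq. (23) that depend on transverse momenta are bounded. By dominated convergence, they can be replaced by their limits at fixed $q_{j\perp}l$, which are the ones used in Eqs. (24)–(26).

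By symmetry we may let the electron start along $+z$. A *history* $s$ lists which carrier emits each phonon, the sign of its new momentum, and the reflections and transmissions at $z=0$. There are finitely many histories. Each fixes all $q_{jz}$, the final relative wave number $k$, and $q=q_{Nz}$.

Let $P_s$ be the probability that history $s$ occurs and the pair reaches $z=0$ at stage $N-1$. It is a product of sign and scattering probabilities with an elementary integral over the exponentially distributed stage durations. Collecting the factors, we obtain

$$
\begin{aligned}
R_N\simeq{}&\frac{\alpha}{8\pi l^7}\Big(\frac{\omega_e}{\omega_{LO}}\Big)^2\Big(\frac2\Lambda\Big)^{N-1}\Big(\frac\mu{m_e}\Big)^2\frac{\kappa k_0}{\kappa^2+k_0^2}\\
&\times\sum_s\frac{P_s\mathcal B_s}{|k|}\,\Big|\mathcal M\Big(k,\frac{m_h}Mq\Big)-\mathcal M\Big(k,-\frac{m_e}Mq\Big)\Big|^2 .
\end{aligned}
\tag{28}
$$

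## IV. Applicability limits

Equation (9) is a leading-order result of perturbation theory. As in Refs. [1–5], the omitted diagrams are estimated by power counting and are not bounded rigorously. Equations (17)–(21) follow from Eq. (14) without further physical approximation.

The power counting is as follows. All $\nu$ continuum states are on shell when the phonon momenta satisfy $\nu-3$ conditions in regime I, or $\nu-1$ conditions in regime II. Each condition contributes a factor $1/\gamma$ to the integral of the squared amplitude. Multiplied by $\alpha^\nu$, this gives $\alpha^3$ and $\alpha$, in agreement with Eqs. (14) and (23).

A crossed diagram is the product of two amplitudes with different resonance conditions, so it loses at least one such factor. There are two exceptions. Interchanging an electron emission with a hole emission preserves the conditions, but the two amplitudes do not overlap: a dispersionless phonon stays where it was emitted, and the emission points determine the time order. At $m_e=m_h$, exchanging the carriers also preserves the conditions, and we exclude this case.

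We likewise exclude the following special parameter values:

- a stage lying at a band edge;
- in regime I, equal final speeds or equal final wave numbers of the two carriers;
- in regime II, degenerate open Landau channels, or a vanishing $v_\beta$ or $q_{jz}$.

If the separate energies of the carriers do not allow $\nu-1$ real emissions, the leading term (9) is zero.

Regime I describes $\omega_e\ll\Delta,\omega_{LO}$. It covers $N\ge4$ for process (a) and $N\ge5$ for process (b). For $\nu=3$ the Fourier integral in Eq. (15) diverges logarithmically, and paths of size $l$ would need a separate calculation.

The logarithm in Eq. (21) comes from relative longitudinal velocities down to $\epsilon$ times the typical one. Landau quantization should therefore modify it when $\omega_e/\omega_{LO}\gtrsim\epsilon^2$. Regime II requires the level spacings to exceed the damping. The two descriptions have a common range for small $\alpha$, but we claim no error estimate that is uniform across both.

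Equation (28) requires $a\gg l$, weak coupling ($\alpha\Lambda\ll1$ at fixed masses), and both carriers in the lowest Landau band. Its corrections decrease only as $1/\Lambda$, so Eq. (23) should be used for quantitative work at moderate fields.

All results concern the mixed mechanism of Ref. [1]. Cascades that run only through bound excitons give a separate contribution, which is not included. Nor do we calculate the acoustic-phonon relaxation needed for process (b) below the resonance.

## V. Discussion and conclusions

Equation (18) places the crossover from $\alpha^3$ to $\alpha$ at $\omega_e\sim\alpha\omega_{LO}$. Beyond this field the pair explores a volume of order $\lambda(\lambda/b)^2$ instead of $\lambda^3$, because the cyclotron radius replaces the free path in two directions. The effect is classical and does not require $a_H\ll a$. For GaAs parameters ($m_e=0.067m_0$, $\omega_{LO}=36$ meV, $\alpha=0.07$), $\omega_e=\alpha\omega_{LO}$ corresponds to about 1.5 T, whereas $\omega_e=\omega_{LO}$ corresponds to about 21 T.

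In Ref. [1] the loss rate $\Gamma$ cancels from the result for process (a). Equation (21) shows that in a classically strong field it survives in a large logarithm. Cold pairs with nearly equal longitudinal velocities stay close to each other for a long time.

Consider next the ultra-quantum limit. At zero field, $|\psi(0)|\int|\psi|\,d^3r=8$ for every $a$. Hence $|\psi(0)|^2w_a/\alpha$ stays bounded as $a/l$ grows, and Eq. (14) gives $R_N(0)\le C\alpha^3/l^3$ for $N\ge4$. Whenever a returning history exists, as it does for heavy holes, Eq. (28) then gives

$$
\frac{R_N(H)}{R_N(0)}\ge\frac c{\alpha^2}\,\frac{(\omega_e/\omega_{LO})^2}{\ln^{N-1}(\omega_e/\omega_{LO})}
\tag{29}
$$

at fixed $\kappa l$ and $\epsilon$. The enhancement exceeds $\alpha^{-2}$ by an unbounded factor. The same field dependence can be extracted from the free-pair formula of Ref. [1], although this was not done there.

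The coefficient, however, is not given correctly by free pairs. Let $m_e/m_h\to0$, set $l=1$, and tune to the resonance. Then $\kappa^2=\Delta/\omega_{LO}$, and the electron wave number at stage $j$ is $k_j=(N-j-\kappa^2)^{1/2}$.

A reflection at stage $j$ transfers momentum $\pm2k_j$ to the hole. The hole therefore enters the last stage with momentum $p=-k_0+2\sum(\pm k_j)$, where the sum runs over the reflections. Since $q=k+p$, Eq. (26) gives

$$
|\mathcal M|^2=\frac{16\kappa^3k^2q^2}{(\kappa^2+p^2)^2(\kappa^2+k^2)[\kappa^2+(p+2k)^2]}.
\tag{30}
$$

Reference [1], with the same bound state $e^{-\kappa|z|}$, has no reflections and uses instead

$$
|\mathcal M^{\rm free}|^2=4\kappa^3\Big[\frac1{\kappa^2+k_0^2}-\frac1{\kappa^2+k^2}\Big]^2 .
$$

We compare the two as $\kappa\to0$, where free pairs might be expected to be accurate. The free-pair sum over histories is of order $\kappa^3$. In the exact sum, a history with $n$ reflections has probability of order $\kappa^{2n}$, and $q^2\mathcal B_s$ stays bounded.

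Equation (30) exceeds the order $\kappa^3$ only if $p$ or $p+2k$ tends to zero. In either case $\sqrt N/2$ is a signed sum of square roots of integers, and hence an algebraic integer. Its square $N/4$ is then a rational algebraic integer, so $N$ is divisible by four.

Suppose first that $N$ is not divisible by four. Only histories without reflections survive, and in each of them $k\to\pm1$. Then

$$
\frac{|\mathcal M|^2}{|\mathcal M^{\rm free}|^2}
=\frac{4k^2(\kappa^2+k^2)}{(k+k_0)^2[\kappa^2+(2k-k_0)^2]}
\;\longrightarrow\;\frac4{(\sqrt N\pm1)^2(\sqrt N\mp2)^2}.
\tag{31}
$$

The ratio $R_N/R_N^{\rm free}$ tends to a weighted mean of these two numbers. For $N=2$ only the lower signs occur, and the ratio is $2$. For large $N$ it is close to $4/N^2$. The discrepancy persists at small $\kappa$ because the two terms in the first line of Eq. (26) are of the same order.

Suppose now that $N$ is divisible by four. The quantities $p$ and $p+2k$ cannot both tend to zero, and whichever does is $O(\kappa^2)$. There are two resonant cases.

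- If $p+2k\to0$, Eq. (30) is of order $\kappa$. For $N=4$ this happens without any earlier reflection, since $k_0\to2$ and $k\to1$. An example is the sequence of directions $+,-,-,+$.
- If $p\to0$, Eq. (30) is asymptotic to $4/\kappa$. At least one reflection is needed, so the contribution is at most of order $\kappa$. For $N\ge8$ this order is attained by a single reflection at stage $j=3N/4$, with the electron arriving along $+z$.

All terms in Eq. (28) are nonnegative, so the sum is exactly of order $\kappa$. Therefore

$$
\frac{R_N}{R_N^{\rm free}}\simeq C_N\,\frac{\omega_{LO}}{\Delta},\qquad N=4,8,12,\dots,
\tag{32}
$$

with $C_N>0$. In these orders a Coulomb collision can bring the hole to rest. The last phonon then stops the electron, and a pair at rest has a large overlap with a shallow exciton. Equation (32) requires $m_e/m_h\ll(\Delta/\omega_{LO})^{1/2}\ll1$ at fixed $N$. At a finite mass ratio the stopping condition becomes $2m_hk_j=(m_h-m_e)k_0$.

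In summary, Eq. (9) gives the strength of the outgoing excitonic resonance for the mixed mechanism without the high-field, heavy-hole or free-pair assumptions. The enhancement begins at $\omega_e\sim\alpha\omega_{LO}$ and grows as $(\omega_e/\alpha\omega_{LO})^2$ in non-quantizing fields. In the ultra-quantum limit it goes beyond $\alpha^{-2}$. There the Coulomb interaction in the continuum changes the leading coefficient and, for heavy holes and shallow excitons, singles out every fourth phonon line.

## References

[1] I. G. Lang, A. V. Prokhorov, M. Cardona, V. I. Belitsky, A. Cantarero, and S. T. Pavlov, arXiv:cond-mat/9602117 (1996).

[2] V. I. Belitsky *et al.*, Phys. Rev. B **52**, 11920 (1995).

[3] A. V. Goltsev, I. G. Lang, S. T. Pavlov, and M. F. Bryzhina, J. Phys. C **16**, 4221 (1983).

[4] V. I. Belitskii, A. V. Gol'tsev, I. G. Lang, and S. T. Pavlov, Sov. Phys. JETP **59**, 155 (1984).

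[5] V. I. Belitsky, M. Cardona, I. G. Lang, and S. T. Pavlov, Phys. Rev. B **46**, 15767 (1992).

[6] R. M. Martin, Phys. Rev. B **4**, 3676 (1971); C. Trallero-Giner, A. Cantarero, and M. Cardona, *ibid.* **40**, 4030 (1989); A. García-Cristóbal *et al.*, *ibid.* **49**, 13430 (1994).

[7] D. M. Basko, arXiv:0804.3304 (2008), for the trajectory picture; C. Faugeras *et al.*, arXiv:1001.1614 (2010), for the magnetic field.

[8] M. L. Du and J. B. Delos, Phys. Rev. A **38**, 1896 (1988).

[9] L. P. Gor'kov and I. E. Dzyaloshinskii, Sov. Phys. JETP **26**, 449 (1968).

[10] H. Bethe, Ann. Phys. (Leipzig) **5**, 325 (1930); A. Nordsieck, Phys. Rev. **93**, 785 (1954).

[11] R. J. Elliott and R. Loudon, J. Phys. Chem. Solids **15**, 196 (1960); R. Brummelhuis and P. Duclos, J. Math. Phys. **47**, 032103 (2006).
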